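\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Optimal tails of unbiased shifts of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An unbiased shift of a two-sided Brownian motion $B$ is a random time $T$ for which the path seen from $(T,B_T)$ is again a two-sided Brownian motion, independent of $B_T$. For every prescribed law of $B_T$ we determine the smallest possible tail of $|T|$ up to an absolute constant, with no assumption on the sign or the adaptedness of $T$. If the law has no atom at zero, the stopping time of Bertoin and Le Jan is optimal within a factor of $8$ at every point of the tail. We also find the exact minimum of $\liminf t^{1/4}\BP\{|T|>t\}$ and construct a shift attaining it. Both moment conjectures of Last, M\"orters and Thorisson are proved. Optimality up to a constant extends to recurrent L\'evy processes with local times and, for concave moments, to Brownian motion with a general initial distribution.
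\end{abstract}

\maketitle

\section{Introduction and main results}\label{sintro}

Consider a two-sided standard Brownian motion $B=(B_t)_{t\in\R}$. Write $\BP_x$ for its law when $B_0=x$, put $\BP_\nu:=\int\BP_x\,\nu(dx)$ for a probability measure $\nu$ on $\R$, and let $(\theta_tB)_s:=B_{t+s}$. Following Last, M\"orters and Thorisson \cite{LMT}, a real-valued random time $T$ is an \emph{unbiased shift embedding $\nu$} if $\theta_TB$ has law $\BP_\nu$ under $\BP_0$. In contrast to \cite{LMT} we allow $T$ to be defined on an extension of the probability space. This only strengthens our lower bounds, and all shifts that we construct are functions of $B$.

Let $\ell^x$ be the local time measure of $B$ at level $x$, normalised as an occupation density, and let $\ell^\nu:=\int\ell^x\,\nu(dx)$. It is shown in \cite{LMT} that, if $\nu\{0\}=0$, the stopping time
\[
T^\nu:=\inf\{t>0:\ell^0[0,t]=\ell^\nu[0,t]\}
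\]
of Bertoin and Le Jan \cite{BL} is an unbiased shift embedding $\nu$. By Theorem 1.7 of \cite{LMT}, it has all moments of order less than $1/4$ when $\nu$ has a finite mean, while every unbiased stopping time embedding $\nu$ has an infinite moment of order $1/4$. For general unbiased shifts embedding $\nu\ne\delta_0$, that paper proves $\BE_0|T|^{1/2}=\infty$ and conjectures $\BE_0|T|^{1/4}=\infty$. M\"orters and Redl \cite{MR17}, extending their work on Markov chains \cite{MR16}, showed that $T^\nu$ minimises all concave moments among \emph{nonnegative} unbiased shifts embedding $\nu$. This confirms the conjecture for $T\ge0$ and $\nu\{0\}=0$.

We ask how small the tail of an arbitrary unbiased shift can be. Our first theorem says that negative values and randomisation gain at most a fixed factor over $T^\nu$, even if the shift is designed for a single value of $t$.

\begin{theorem}\label{tmain}
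Suppose $\nu\{0\}=0$. Then every unbiased shift $T$ embedding $\nu$ satisfies
\[
\BP_0\{T^\nu>t\}\le 8\,\BP_0\{|T|>t\}\qquad\text{for all }t>0.
\]
\end{theorem}

The optimal tail can be read off from the target distribution. Define
\[
\bar\nu(y):=\nu\{x:|x|>y\},\qquad
H_\nu(t):=\Big(\frac1{\sqrt t}\int_0^{\sqrt t}\bar\nu(y)^2\,dy\Big)^{1/2}.
\]

\begin{theorem}\label{ttail}
Let $\nu$ be any probability measure on $\R$.
\begin{itemize}
\item[(a)] Every unbiased shift $T$ embedding $\nu$ satisfies $\BP_0\{|T|>t\}\ge H_\nu(t)/13$ for all $t>0$.
\item[(b)] If $\nu\{0\}=0$, then $\BP_0\{T^\nu>t\}\le13H_\nu(t)$ for all $t>0$.
\item[(c)] If $\nu\{0\}>0$ and $t_0>0$, there is a stopping time $T\ge0$ that is an unbiased shift embedding $\nu$ and satisfies $\BP_0\{T>t\}\le13H_\nu(t)$ for all $t\ge t_0$.
\end{itemize}
\end{theorem}

This decides which moments are possible, and it contains the conjecture above.

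\begin{corollary}\label{cmom}
Let $\nu\ne\delta_0$, and let $\psi\colon[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. An unbiased shift embedding $\nu$ with $\BE_0\psi(|T|)<\infty$ exists if and only if $\int_1^\infty H_\nu\,d\psi<\infty$. For $\psi(t)=t^\beta$, $\beta>0$, this is the case if and only if
\[
\beta<1/4\qquad\text{and}\qquad\int|x|^{2\beta}\,\nu(dx)<\infty.
\]
\end{corollary}

It is natural to ask for the best constant in front of $t^{-1/4}$, and whether $T^\nu$ achieves it. The answer involves
\begin{equation}\label{sigma}
\sigma^2:=4\int_0^\infty\big(\nu(y,\infty)^2+\nu(-\infty,-y)^2\big)\,dy .
\end{equation}
For instance, $\sigma=2|x|^{1/2}$ if $\nu=\delta_x$. The value $\sigma=\infty$ is allowed.

\begin{theorem}\label{tsharp}
Let $\nu\ne\delta_0$, and let $T$ range over the unbiased shifts embedding $\nu$. Then
\begin{align}
\min_T\ \liminf_{t\to\infty}t^{1/4}\,\BP_0\{|T|>t\}&=(32\pi)^{-1/4}\sigma,\label{c1}\\
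\min_{T\ge0}\ \liminf_{t\to\infty}t^{1/4}\,\BP_0\{T>t\}&=(2\pi)^{-1/4}\sigma,\label{c2}
\end{align}
and both minima are attained by functions of $B$. If $\nu\{0\}=0$, then
\begin{equation}\label{c3}
\lim_{t\to\infty}t^{1/4}\,\BP_0\{T^\nu>t\}=\frac{\sigma}{2^{1/4}\,\Gamma(3/4)}.
\end{equation}
\end{theorem}

The three coefficients of $\sigma$ are approximately $0.316$, $0.632$ and $0.686$. Thus $T^\nu$ is not stochastically smallest when $\sigma<\infty$, even among nonnegative shifts. It also follows that the best constant in Theorem \ref{tmain} exceeds $2.17$. We do not determine that constant, nor the analogue of \eqref{c1} for the upper limit.

The target $\delta_0$ behaves differently. If $T\ge0$ is an unbiased shift embedding $\delta_0$ and $\BP_0\{T>0\}>0$, then $\BE_0T=\infty$ by \cite[Theorem 8.5]{LMT}, and \cite[Remark 8.7]{LMT} conjectures that $\BE_0\sqrt T=\infty$. Let $(T_r)_{r\in\R}$ be the right-continuous inverse of the local time at zero. Each $T_r$ is an unbiased shift embedding $\delta_0$, by \cite[Theorem 1.1]{LMT}.

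\begin{theorem}\label{tzero}
Every unbiased shift $T\ge0$ embedding $\delta_0$ satisfies
\[
\liminf_{t\to\infty}\sqrt t\;\BP_0\{T>t\}\ge\sqrt{2/\pi}\;\BE_0\ell^0[0,T],
\]
with equality for $T=T_r$, $r\ge0$. In particular, $\BE_0\sqrt T=\infty$ unless $T=0$ almost surely.
\end{theorem}

The theorem of M\"orters and Redl allows a random starting point. For orthogonal probability measures $\mu$ and $\nu$ it concerns the time $T^{\mu,\nu}:=\inf\{t>0:\ell^\mu[0,t]=\ell^\nu[0,t]\}$, which shifts $\BP_\mu$ to $\BP_\nu$ by \cite[Theorem 5.7]{LMT}. Here too the sign restriction can be removed at the cost of a constant.

\begin{theorem}\label{tmu}
Let $\mu\ne\nu$, and suppose that $\theta_TB$ has law $\BP_\nu$ under $\BP_\mu$. Then $\BE_\mu|T|^{1/4}=\infty$. If $\mu$ and $\nu$ are orthogonal, then
\[
\BE_\mu\psi(T^{\mu,\nu})\le C\,\BE_\mu\psi(|T|)
\]
for all concave $\psi\colon[0,\infty)\to[0,\infty)$, where $C$ is an absolute constant.
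\end{theorem}

Lower bounds for problems of this kind rest on the imbalance of two measures in a large window; see \cite{HL,Lig,HPPS,LMT,Hue}. Mass close to the boundary can leave the window cheaply, so this method bounds truncated means such as $\BE_0[|T|\wedge t]$. We use it in that form for Theorem \ref{tmu}. To bound the tail itself we place the ends of the windows inside long excursions, where $\ell^0$ has no mass. The imbalance of such a window and the tail of $T^\nu$ then turn out to be governed by the same Wiener--Hopf factor. First passage times were used earlier to bound moments from above in \cite{LMT,MR16}.

Section \ref{sprel} collects the tools from Palm theory and excursion theory. Theorem \ref{tmain} is proved in Section \ref{sopt}, and Theorem \ref{ttail}(a),(b) and Corollary \ref{cmom} in Section \ref{smom}. Section \ref{ssharp} contains the proof of Theorem \ref{tsharp}, Section \ref{szero} those of Theorems \ref{ttail}(c) and \ref{tzero}, and Section \ref{smu} that of Theorem \ref{tmu}. Section \ref{slevy} takes up the question, raised in \cite[Section 9]{LMT}, of the moments of unbiased shifts of L\'evy processes.

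\section{Preliminaries on Palm measures and excursions}\label{sprel}

We use the version of local time from \cite[Section 2]{LMT}. The measures $\ell^x$ are diffuse, commute with the shifts, and are carried by $\{s:B_s=x\}$. The $\sigma$-finite measure $\BP:=\int\BP_x\,dx$ is stationary. By \cite[Lemma 2.3]{LMT}, for measurable $h\ge0$,
\begin{equation}\label{camp}
\BE_\BP\int h(\theta_sB,s)\,\ell^\nu(ds)=\BE_\nu\int h(B,s)\,ds.
\end{equation}
A shift-invariant event of full $\BP_0$-probability has full $\BP_x$-probability for every $x$ \cite[Theorem 3.5]{LMT}. If $m(s,u)=m(B,s,u)\ge0$ satisfies $m(\theta_vB,s-v,u-v)=m(B,s,u)$, then Neveu's exchange formula states that
\begin{equation}\label{exch}
\BE_0\int m(0,u)\,\ell^\nu(du)=\BE_\nu\int m(s,0)\,\ell^0(ds).
\end{equation}
Indeed, by \eqref{camp} the two sides are the $\BP$-means of the $\ell^0\otimes\ell^\nu$-integrals of $m$ over $[0,1)\times\R$ and $\R\times[0,1)$. Cutting these strips into unit squares and using stationarity shows that they agree.

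Under $\BP_0$ the excursions $w_r$ of $B$ from zero, indexed by local time $r\in\R$, form a Poisson process with intensity $dr\otimes n$, where $n$ is It\^o's measure; see \cite[Chapter XII]{RY}. Let $\zeta$ be the lifetime of an excursion and $A$ its $\ell^\nu$-mass. Fix $t>0$. Call an excursion \emph{long} if $\zeta>t$, and \emph{short} otherwise. Put
\[
\lambda=\lambda_t:=n(\zeta>t)=\sqrt{2/(\pi t)},\qquad \Lambda=\Lambda_t:=n(A;\zeta>t).
\]
Let $(g_j,d_j)$, $j\in\Z$, be the intervals of the long excursions, in increasing order and with $d_0\le0<d_1$. Let $R_j$ be the local times at which they occur. We call
\[
C_j:=[d_j,g_{j+1}]\ \text{ a \emph{cluster}},\qquad I_j:=[d_j,d_{j+1})\ \text{ a \emph{cell}},
\]
and the path $(B_{g_j+s})_{0\le s\le d_{j+1}-g_j}$ the $j$th \emph{block}. Decompositions of this type, including the size-biasing used below, are studied in \cite{LTT}.

A \emph{local set} is a disjoint union $G$ of sets $G_j\subset[g_j,d_{j+1}]$ such that $G_j-g_j$ is obtained from the $j$th block by a measurable rule not depending on $j$.

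\begin{lemma}\label{lcell}
If $G$ is a local set, then $\BP_\nu\{0\in G\}=\lambda\,\BE_0\ell^\nu(G_1)$. Hence every unbiased shift $T$ embedding $\nu$ satisfies
\begin{equation}\label{couple}
\BP_0\{0\in G,\ T\notin G\}\ge\lambda\,\BE_0\big[\ell^0(G_1)-\ell^\nu(G_1)\big].
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{exch} to $m(s,u)=\sum_j\I\{s\in C_j,u\in G_j\}/\ell^0(C_j)$ gives
\[
\BP_\nu\{0\in G\}=\BE_0\big[\ell^\nu(G_0)/(R_1-R_0)\big].
\]
The conditional law of the $j$th block given $R_{j+1}-R_j=r$ is the same for $j=0$ and $j=1$. The densities of $R_1-R_0$ and $R_2-R_1$ are $\lambda^2re^{-\lambda r}$ and $\lambda e^{-\lambda r}$, which proves the identity. Inequality \eqref{couple} follows because $\BP_0\{T\in G\}=\BP_\nu\{0\in G\}$.
\end{proof}

The choices $G_j=I_j$ and $G_j=(g_j,d_j)$ yield
\begin{equation}\label{mass}
n(A)=1-\nu\{0\},\qquad \BP_\nu\{0\text{ lies in a long excursion}\}=\Lambda.
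\end{equation}

Assume now that $\nu\ne\delta_0$. Let $f$ be the continuous function with $f(0)=0$ and $f(u)-f(s)=\ell^0[s,u]-\ell^\nu[s,u]$ for $s\le u$. Put $R:=R_1$ and
\[
Z_r:=(1-\nu\{0\})\,r-\sum_{0<u\le r}A(w_u)\I\{\zeta(w_u)\le t\},\qquad r\ge0,
\]
so that $Z_r=f(T_r)$ for $r<R$. Then $Z$ is a L\'evy process without positive jumps, independent of the exponential variable $R$. By \eqref{mass}, with $\phi(x):=e^{-x}-1+x$,
\begin{equation}\label{Psi}
\Psi(x):=\log\BE_0e^{xZ_1}=\Lambda x+n\big(\phi(xA);\zeta\le t\big),\qquad x\ge0.
\end{equation}
Let $\gamma>0$ solve $\Psi(\gamma)=\lambda$. Since $0\le\phi(x)\le x$, we have
\begin{equation}\label{root}
\lambda\ge\Lambda\gamma,\qquad\lambda\ge n(\phi(\gamma A)).
\end{equation}
The central quantity of this paper is
\[
p(t)=p_\nu(t):=\lambda\,\BE_0S,\qquad\text{where }S:=\sup_{r\le R}Z_r.
\]

\begin{lemma}\label{lwh}
\textup{(a)} The variable $S$ is exponential with parameter $\gamma$ and independent of $S-Z_R$. It has the same law as $Z_R-\inf_{r\le R}Z_r$. In particular, $p(t)=\lambda/\gamma$.

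\textup{(b)} If $\nu\{0\}=0$ and $\rho:=\inf\{r:Z_r<0\}$, then $p(t)=\lambda\,\BE_0[\rho\wedge R]=\BP_0\{R\le\rho\}$.
\end{lemma}

\begin{proof}
Part (a) is the Wiener--Hopf factorisation for processes without positive jumps, together with time reversal; see \cite[Theorem VI.5, Corollary VII.2 and Lemma II.2]{Ber}.

In (b), the running supremum $\bar Z$ is $1$-Lipschitz, and $Z$ has derivative $1$ almost everywhere. Hence $\bar Z_r=\int_0^r\I\{Z_u=\bar Z_u\}\,du$. By time reversal, $\BP_0\{Z_u=\bar Z_u\}=\BP_0\{\rho>u\}$ for almost all $u$. Therefore $\BE_0S=\int_0^\infty e^{-\lambda u}\BP_0\{\rho>u\}\,du$, which gives both identities.
\end{proof}

By the strong Markov property, the path on $I_1$ is, up to a time shift, distributed as the path on $[0,d_1)$, and it is independent of the path before $d_1$. We use this without further mention.

\section{Optimality up to a constant}\label{sopt}

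In this section we prove Theorem \ref{tmain} by comparing both sides with $p(2t)$.

\begin{proposition}\label{plow}
Every unbiased shift $T$ embedding $\nu\ne\delta_0$ satisfies $\BP_0\{|T|>t/2\}\ge p(t)/e$.
\end{proposition}

\begin{proof}
Let $J_j$ be the half-open interval from the midpoint of $(g_j,d_j)$ to that of $(g_{j+1},d_{j+1})$, and let $D_j:=\ell^0(J_j)-\ell^\nu(J_j)$. The $J_j$ partition $\R$, so Lemma \ref{lcell} gives $\BE_0D_1=0$. Let $G$ be the union of those $J_j$ for which $D_j>0$. Since $0\in C_0$, we have $[-t/2,t/2]\subset J_0$. Hence \eqref{couple} implies
\[
\BP_0\{|T|>t/2\}\ge\lambda\,\BE_0(D_1)_+.
\]
Now $D_1$ is distributed as $Z_R-Y$, where $Y$, the mass of the two half-excursions, is independent of $(Z,R)$. By Lemma \ref{lwh}(a) this is the sum of $S$ and an independent variable. As the sum is centred, its conditional expectation given $S$ is $S-\BE_0S$. Jensen's inequality and the exponential law of $S$ give
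\[
\BE_0(D_1)_+\ge\BE_0(S-\BE_0S)_+=e^{-1}\BE_0S.\qedhere
\]
\end{proof}

\begin{proposition}\label{pup}
If $\nu\{0\}=0$ and $0<s\le t$, then $\BE_0[T^\nu\wedge s]\le n(\zeta\wedge s)\,p(t)/\lambda_t$.
\end{proposition}

\begin{proof}
We claim that
\[
T^\nu\wedge s\le\sum_{0<r\le\rho\wedge R}\zeta(w_r)\wedge s.
\]
If $R\le\rho$, the long excursion $w_R$ alone contributes $s$. Suppose that $\rho<R$. A subordinator without drift is $o(r)$ as $r\downarrow0$, so $f(T_r)=Z_r>0$ for small $r>0$. Since $f(T_\rho)\le0$, continuity gives $T^\nu\le T_\rho=\sum_{0<r\le\rho}\zeta(w_r)$, and the claim follows. By the compensation formula the right-hand side of the claim has mean $n(\zeta\wedge s)\,\BE_0[\rho\wedge R]$. Now apply Lemma \ref{lwh}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Markov's inequality and the two propositions give
\begin{equation}\label{general}
\BP_0\{T^\nu>t\}\le\frac{n(\zeta\wedge t)}{t\lambda_{2t}}\,p(2t)\le e\,\frac{n(\zeta\wedge t)}{t\lambda_{2t}}\,\BP_0\{|T|>t\}.
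\end{equation}
Here $n(\zeta\wedge t)=2t\lambda_t=2\sqrt2\,t\lambda_{2t}$, and $2\sqrt2\,e<8$.
\end{proof}

\section{Tails and moments of unbiased shifts}\label{smom}

We now estimate $p(t)$. The Green function of Brownian motion killed at zero is $g(x,y)=2(|x|\wedge|y|)\I\{xy>0\}$. By \eqref{mass}, the local time of an excursion at any level $x\ne0$ has $n$-integral one. The Markov property under $n$ therefore gives Kac's formulas
\begin{equation}\label{kac}
n(A^2)=2\iint g\,d\nu^{\otimes2}=\sigma^2,\qquad
n(A^3)=6\iiint g(x,y)g(y,z)\,\nu(dx)\,\nu(dy)\,\nu(dz).
\end{equation}
They hold equally for subprobability measures.

\begin{lemma}\label{lH}
For $\nu\ne\delta_0$ and $t>0$ we have $\frac14H_\nu(t)\le p_\nu(t)\le6.4\,H_\nu(t)$.
\end{lemma}

\begin{proof}
Conditioning $\nu$ on $\R\setminus\{0\}$ divides both $p_\nu$ and $H_\nu$ by $1-\nu\{0\}$. By this and Brownian scaling we may assume that $\nu\{0\}=0$ and $t=1$, so that $\lambda=\sqrt{2/\pi}$. Write $p=p(1)$, $H=H_\nu(1)$ and $m:=\int(|x|\wedge1)\,\nu(dx)$. Let $A_1\le A$ be the mass coming from the levels in $[-1,1]$, and let $\sigma_1^2:=n(A_1^2)$. From \eqref{sigma}, \eqref{kac} and $g(y,z)\le2|z|$ we get
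\begin{equation}\label{trunc}
\bar\nu(1)\le m\le H,\qquad\sigma_1\le2H,\qquad H\le\sigma_1/\sqrt2+\bar\nu(1),\qquad n(A_1^3)\le6m\sigma_1^2.
\end{equation}

Replacing $A$ by $A_1$ increases $Z$. The resulting process is the sum of a martingale with variance at most $\sigma_1^2r$ and a linear function with slope
\[
\bar\nu(1)+n(A_1;\zeta>1)\le\bar\nu(1)+\sigma_1\sqrt\lambda.
\]
By Doob's inequality, $p\le\bar\nu(1)+3\sigma_1\sqrt\lambda\le(1+6\sqrt\lambda)H\le6.4H$.

For the lower bound, \eqref{root}, \eqref{mass} and the reflection principle give
\[
p\ge\Lambda\ge\BP_\nu\{B\text{ has no zero in }[0,1]\}=\int\BP_0\{|B_1|<|x|\}\,\nu(dx)\ge\tfrac23m.
\]
Next, $\phi(x)\ge x^2/(2+x)$. If $\sigma_1>0$, then \eqref{root}, the Cauchy--Schwarz inequality and \eqref{trunc} imply
\[
\lambda\ge\gamma^2\,n\Big(\frac{A_1^2}{2+\gamma A_1}\Big)\ge\frac{\gamma^2\sigma_1^4}{2\sigma_1^2+\gamma\,n(A_1^3)}\ge\frac{\gamma^2\sigma_1^2}{2+6m\gamma}.
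\]
As $p=\lambda/\gamma$, this yields $\sigma_1^2\le2p^2/\lambda+6mp\le12p^2$. Hence $H\le(\sqrt6+\frac32)p\le4p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttail}\textup{(a),(b)}]
We may assume that $\nu\ne\delta_0$. The function $t^{1/4}H_\nu(t)$ is then positive and nondecreasing. By Proposition \ref{plow} and Lemma \ref{lH},
\[
\BP_0\{|T|>t\}\ge\frac{H_\nu(2t)}{4e}\ge\frac{H_\nu(t)}{2^{1/4}\,4e}\ge\frac{H_\nu(t)}{13}.
\]
If $\nu\{0\}=0$, Proposition \ref{pup} with $s=t$ gives
\begin{equation}\label{trmean}
\BE_0[T^\nu\wedge t]\le2t\,p(t)\le12.8\,tH_\nu(t),
\end{equation}
and (b) follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmom}]
The first assertion follows by integrating the bounds of Theorem \ref{ttail}, whose part (c) is proved in Section \ref{szero}. The conditions on $\beta$ are necessary because $H_\nu(t)\ge H_\nu(1)t^{-1/4}$ for $t\ge1$ and $H_\nu(t)\ge\bar\nu(\sqrt t)$. Conversely, Minkowski's inequality gives
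\[
H_\nu(t)\le\int H_{\delta_x}(t)\,\nu(dx),\qquad H_{\delta_x}(t)=1\wedge(x^2/t)^{1/4}.
\]
For $\beta<1/4$ we obtain $\int_0^\infty\beta t^{\beta-1}H_\nu(t)\,dt\le(1-4\beta)^{-1}\int|x|^{2\beta}\,\nu(dx)$.
\end{proof}

\section{Sharp constants}\label{ssharp}

In this section we prove Theorem \ref{tsharp}. If $\sigma=\infty$, then $t^{1/4}H_\nu(t)\to\infty$. All assertions then follow from Theorem \ref{ttail}(a) and the existence of a nonnegative unbiased shift \cite[Theorem 1.4]{LMT}. We therefore assume that $0<\sigma<\infty$.

We treat \eqref{c1}, the \emph{free case}, and \eqref{c2}, the \emph{forward case}, together, and write $c_*$ for the respective right-hand side. For a cell $I=[a,b)$ define
\[
K(I):=\begin{cases}(f(b)-f(a))_+&\text{in the free case,}\\ f(b)-\min_{[a,b]}f&\text{in the forward case.}\end{cases}
\]
Let $M:=\sup_{I_1}f-\inf_{I_1}f$.

\begin{lemma}\label{lasy}
As $t\to\infty$,
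\[
\Lambda=o(\sqrt\lambda),\qquad p(t)\sim\sigma\sqrt{\lambda/2},\qquad\lambda\,\BE_0K(I_1)\sim c_*t^{-1/4},\qquad\lambda\,\BE_0M^2=O(1).
\]
\end{lemma}

\begin{proof}
The first claim follows from $\Lambda^2\le\lambda\,n(A^2;\zeta>t)$. By \eqref{Psi} and dominated convergence, $\Psi(x\sqrt\lambda)/\lambda\to\sigma^2x^2/2$ for each $x>0$. Hence $\gamma\sim\sqrt{2\lambda}/\sigma$, which is the second claim. Note that $\sqrt{\lambda/2}=(2\pi t)^{-1/4}$.

During an excursion $f$ is nonincreasing. Thus $K(I_1)$ is distributed as
\[
(Z_R-A(w_R))_+\qquad\text{or}\qquad\Big(Z_R-\inf_{r\le R}Z_r-A(w_R)\Big)_+,
\]
respectively. The term $A(w_R)$ is negligible, because $\lambda\BE_0A(w_R)=\Lambda$. Lemma \ref{lwh}(a) now gives the third claim in the forward case. The same lemma and the lack of memory of $S$ give $\BE_0(Z_R)_+=\BP_0\{Z_R>0\}\,\BE_0S$. The L\'evy process $f(T_r)$ is centred with variance $\sigma^2r$, and $\BE_0|Z_r-f(T_r)|=r\Lambda$. By the central limit theorem, $\BP_0\{Z_{u/\lambda}>0\}\to1/2$ for each $u>0$. Hence $\BP_0\{Z_R>0\}\to1/2$, which settles the free case.

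Finally, $M$ is stochastically dominated by $2\sup_{r\le R}|Z_r|+A(w_R)$. The last claim follows from $\BE_0A(w_R)^2\le\sigma^2/\lambda$ and Doob's inequality for the martingale $Z_r-\Lambda r$.
\end{proof}

\begin{proof}[Proof of the lower bounds in \eqref{c1} and \eqref{c2}]
In the free case let $G_j:=I_j$ if $K(I_j)>0$, and $G_j:=\emptyset$ otherwise. In the forward case let $G_j:=[u_j,d_{j+1})$, where $u_j$ is the first minimiser of $f$ on $[d_j,d_{j+1}]$. In both cases $\ell^0(G_1)-\ell^\nu(G_1)=K(I_1)$. Moreover, $0\in G$ and $T\in I_0$ together imply $T\in G$, where we use $T\ge0$ in the forward case. If $T\notin I_0$, then $|T|>t$ or $T$ lies in a long excursion. By \eqref{couple} and \eqref{mass},
\[
\BP_0\{|T|>t\}\ge\lambda\,\BE_0K(I_1)-\Lambda=(c_*+o(1))\,t^{-1/4}.\qedhere
\]
\end{proof}

To attain these bounds we match $\ell^0$ with $\ell^\nu$ in stages along coarser and coarser partitions, a scheme familiar from Poisson matching \cite{HPPS}. Our partitions consist of cells, and inside a cell we match in increasing order.

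Let $t_1<t_2<\cdots$ tend to infinity, and call the cells for $t=t_k$ the \emph{$k$-cells}. Each $k$-cell is a finite union of $(k-1)$-cells. We define sets $U_k$ of unmatched points, measures $\xi_k:=\ell^0(\cdot\cap U_k)$ and $\eta_k$, and functions $f_k$. Start with $U_0:=\R$, $\eta_0:=\ell^\nu$ and $f_0:=f$.

At stage $k$ consider a $k$-cell $I=[a,b)$. Define a diffuse measure $\hat\eta$ on $I$ by
\[
\hat\eta[a,u]:=\begin{cases}\eta_{k-1}[a,u]\wedge\xi_{k-1}(I)&\text{in the free case,}\\
\min_{a\le v\le u}\big(\xi_{k-1}[a,v]+\eta_{k-1}[v,u]\big)&\text{in the forward case.}\end{cases}
\]
In both cases $0\le\hat\eta\le\eta_{k-1}$ and $\hat\eta(I)\le\xi_{k-1}(I)$. Let $c\ge a$ be minimal with $\xi_{k-1}[a,c)=\hat\eta(I)$, and let $\hat\xi$ be the restriction of $\xi_{k-1}$ to $[a,c)$. Put
\[
\tau(s):=\min\{u\ge a:\hat\eta[a,u]=\hat\xi[a,s]\},\qquad s\in U_{k-1}\cap[a,c).
\]
This is the quantile map, so it sends $\hat\xi$ to $\hat\eta$. Set $U_k\cap I:=U_{k-1}\cap[c,b)$ and $\eta_k:=\eta_{k-1}-\hat\eta$ on $I$, and let
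\begin{equation}\label{flux}
f_k(u):=f_{k-1}(u)-\hat\xi[a,u]+\hat\eta[a,u],\qquad u\in[a,b].
\end{equation}
Then $f_k$ has increments $\xi_k-\eta_k$ and agrees with $f_{k-1}$ at $a$ and $b$. Finally, put $\tau(s):=s$ on $\bigcap_kU_k$, and $T:=\tau(0)$.

\begin{lemma}\label{lcon}
For each $k$-cell $I=[a,b)$ we have $\xi_k(I)=K(I)$ and
\begin{equation}\label{fluxb}
\big|\hat\xi[a,u]-\hat\eta[a,u]\big|\le\sup_If-\inf_If,\qquad u\in I.
\end{equation}
The time $T$ is an unbiased shift embedding $\nu$. In the forward case $T\ge0$ almost surely.
\end{lemma}

\begin{proof}
In the free case one of $\xi_k,\eta_k$ vanishes on $I$. Hence $f_k$ is monotone on $[a,b]$, and $\xi_k(I)=(f_{k-1}(b)-f_{k-1}(a))_+$. In the forward case $\eta_k[a,u]=f_{k-1}(a)-\min_{[a,u]}f_{k-1}$ and $\hat\eta[a,u]\le\hat\xi[a,u]$. Hence $\tau(s)\ge s$ for $\hat\xi$-almost all $s$, and
\[
\min_{[a,b]}f_{k-1}\le f_k\le f_{k-1}\ \text{ on }[a,b],\qquad\xi_k(I)=f_{k-1}(b)-\min_{[a,b]}f_{k-1}.
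\]
So stage $k$ preserves the values at the endpoints of a $k$-cell and does not enlarge the range of the function on it. In the forward case it also preserves the minimum. These properties pass to finite unions of adjacent cells. By induction $\xi_k(I)=K(I)$, and both $f_{k-1}$ and $f_k$ map $[a,b]$ into $f([a,b])$. Now \eqref{fluxb} follows from \eqref{flux}.

For $t=t_k$ the set $U_k$ is local, so Lemma \ref{lcell} gives
\begin{equation}\label{mk}
m_k:=\BP_0\{0\in U_k\}=\lambda\,\BE_0K(I_1).
\end{equation}
This tends to zero, and hence $\bigcap_kU_k$ is $\ell^0$-null by \eqref{camp}. The image of $\ell^0$ under $\tau$ is therefore at most $\ell^\nu$. Since $\tau(s)=s+T\circ\theta_s$, formula \eqref{camp} shows that this image has intensity one, as does $\ell^\nu$. So the two measures agree $\BP$-almost everywhere. By \cite[Theorem 1.2]{LMT} this is equivalent to $T$ being an unbiased shift embedding $\nu$. The assertion on the sign also follows from \eqref{camp}.
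\end{proof}

The next lemma shows that matching in increasing order creates few long moves inside a cluster.

\begin{lemma}\label{lbad}
Fix $\eps>0$ and $t_1,\dots,t_{k-1}$ with $m_{k-1}>0$, where $m_0:=1$. Let $t_k=t$, and let $G$ be the local set given by
\[
G_j:=\{s\in C_j\cap U_{k-1}\setminus U_k:\ \tau(s)\in C_j,\ |\tau(s)-s|>(1+\eps)t\}.
\]
Then $\BP_0\{0\in G\}=o(t^{-1/4})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We work in the cell $I_1=[a,b)$ and put $W:=\ell^0(G_1)=\hat\xi(G_1)$. By Lemma \ref{lcell} we have to show that $\sqrt\lambda\,\BE_0W\to0$.

If $u$ lies between $s$ and $\tau(s)$, then $\hat\xi[a,s]$ lies between $\hat\xi[a,u]$ and $\hat\eta[a,u]$. By \eqref{fluxb}, for a given $u$ such points $s$ have $\hat\xi$-mass at most $M$. Each $s\in G_1$ is moved across one of the points $a+it$ with integer $1\le i\le|C_1|/t$. Thus $W\le M|C_1|/t$, and
\[
\big(\sqrt\lambda\,\BE_0W\big)^2\le\lambda\,\BE_0M^2\cdot\BE_0\big[(|C_1|/t)^2;W>0\big].
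\]
By scaling, the law of $|C_1|/t$ does not depend on $t$. It has a finite second moment, being the value of a subordinator with bounded jumps at an independent exponential time. In view of Lemma \ref{lasy} it suffices to prove that $\BP_0\{W>0\}\to0$.

Suppose $s\in G_1$, and let $J$ be the interval between $s$ and $\tau(s)$. Then $\hat\xi(J)\le M$, by \eqref{fluxb} with $u=\tau(s)$. Also $\xi_k(J)\le K(I_1)\le M$. Hence $\xi_{k-1}(J)\le2M$. Define
\begin{align*}
Y&:=\inf\{\lambda\ell^0(J'):J'\subset C_1\text{ an interval of length }(1+\eps)t\},\qquad\inf\emptyset:=\infty,\\
\Delta&:=\sup_{0\le r\le R_2}\big|\xi_{k-1}[0,T_r]-m_{k-1}r\big|.
\end{align*}
Since $\xi_{k-1}(J)\ge m_{k-1}\ell^0(J)-2\Delta$, on $\{W>0\}$ we have
\begin{equation}\label{contra}
m_{k-1}Y\le2\lambda M+2\lambda\Delta.
\end{equation}
The law of $Y$ does not depend on $t$. Every open subinterval of $C_1$ longer than $t$ meets the zero set, which is the support of $\ell^0$, so $Y>0$ almost surely by compactness. On the other hand, $\lambda M\to0$ in probability by Lemma \ref{lasy}. The ergodic theorem for the Poisson process of excursions gives
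\[
\frac1r\,\xi_{k-1}[0,T_r]=\frac1r\int_0^r\I\{T_u\in U_{k-1}\}\,du\to m_{k-1}\qquad\text{almost surely.}
\]
Neither $\xi_{k-1}$ nor the law of $\lambda R_2$ depends on $t$, so $\lambda\Delta\to0$ in probability. Hence the probability of \eqref{contra} tends to zero.
\end{proof}

\begin{proof}[Proof that the bounds in \eqref{c1} and \eqref{c2} are attained]
Suppose $t_1,\dots,t_{k-1}$ have been chosen with $m_{k-1}>0$. Put $t_k=t$ and $\eps=1/k$. If $|T|>(1+\eps)t$, then one of the following events occurs.
\begin{itemize}
\item[(i)] $0\in U_k$. By \eqref{mk} and Lemma \ref{lasy} this has probability $m_k=(c_*+o(1))t^{-1/4}$.
\item[(ii)] The origin is matched before stage $k$, and its $(k-1)$-cell is longer than $t$. That cell consists of a cluster of finite mean length and an excursion conditioned on $\zeta>t_{k-1}$. So this has probability $O(t^{-1/2})$.
\item[(iii)] $T$ lies in a long excursion. This has probability $\Lambda=o(t^{-1/4})$.
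\item[(iv)] The origin belongs to the set $G$ of Lemma \ref{lbad}. This has probability $o(t^{-1/4})$.
\end{itemize}
None of these bounds depends on $t_{k+1},t_{k+2},\dots$. We can therefore choose $t_k\ge k$ so large that $m_k>0$ and
\[
\BP_0\{|T|>(1+1/k)t_k\}\le(c_*+1/k)\,t_k^{-1/4}.
\]
Doing this for all $k$ gives $\liminf_{t\to\infty}t^{1/4}\BP_0\{|T|>t\}\le c_*$.
\end{proof}

\begin{proof}[Proof of \eqref{c3}]
Let $D$ be the first zero of $B$ after $T^\nu$. We have $f\ge0$ on $[0,T^\nu]$ and $B_{T^\nu}\ne0$. By \eqref{camp}, $\BP_\nu$-almost surely $\ell^\nu[0,\eps]>0$ for all $\eps>0$. As $T^\nu$ is unbiased, this implies $f(D)<0$. Hence $D=T_{\rho'}$, where $\rho':=\inf\{r\ge0:f(T_r)<0\}$.

Given $q>0$, we change the meaning of ``long'' and declare each excursion long independently with probability $1-e^{-q\zeta}$. Then $\lambda=n(1-e^{-q\zeta})=\sqrt{2q}$ and $\Lambda=n(A(1-e^{-q\zeta}))$, and the indicator of $\{\zeta\le t\}$ in \eqref{Psi} becomes $e^{-q\zeta}$. The proofs of Lemma \ref{lwh} and of the first two claims of Lemma \ref{lasy} apply unchanged as $q\downarrow0$. Since $Z_r=f(T_r)$ for $r<R$, we get
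\[
1-\BE_0e^{-qD}=\BP_0\{R\le\rho'\}=\BP_0\{R\le\rho\}\sim\sigma\sqrt{\lambda/2}=\sigma(q/2)^{1/4}.
\]
By the strong Markov property,
\[
0\le\BE_0\big[e^{-qT^\nu}-e^{-qD}\big]\le\int(1-e^{-\lambda|x|})\,\nu(dx)=\lambda\int_0^\infty e^{-\lambda y}\bar\nu(y)\,dy.
\]
For every $N$ the right-hand side is at most $\lambda N+(\lambda\int_N^\infty\bar\nu^2)^{1/2}$, so it is $o(\sqrt\lambda)$. Thus $1-\BE_0e^{-qT^\nu}\sim\sigma(q/2)^{1/4}$. Karamata's Tauberian theorem \cite[Section XIII.5]{Fel} gives \eqref{c3}.
\end{proof}

\section{Targets charging the origin}\label{szero}

\begin{proof}[Proof of Theorem \ref{ttail}\textup{(c)}]
If $\nu=\delta_0$, take $T=0$. Otherwise choose $y\ne0$ with $\nu\{y\}=0$, and let $\tilde\nu:=\nu+\nu\{0\}(\delta_y-\delta_0)$. The proof of \cite[Theorem 1.4]{LMT} shows that the stopping time
\[
T:=T^{\tilde\nu}+\I\{B_{T^{\tilde\nu}}=y\}\;T^{\delta_y,\delta_0}\circ\theta_{T^{\tilde\nu}}
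\]
is an unbiased shift embedding $\nu$. Under $\BP_y$ the time $T^{\delta_y,\delta_0}$ has the $\BP_0$-law of $T^{\delta_{-y}}$. By \eqref{trmean} and $H_{\tilde\nu}\le H_\nu+H_{\delta_y}$,
\[
\BP_0\{T>t\}\le t^{-1}\BE_0[T\wedge t]\le12.8\,\big(H_\nu(t)+2|y|^{1/2}t^{-1/4}\big).
\]
For $t\ge t_0$ we have $t^{1/4}H_\nu(t)\ge t_0^{1/4}H_\nu(t_0)>0$, so it suffices to take $|y|$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tzero}]
Put $L:=\ell^0[0,T]$. Recall that $R$ is the local time spent before the first excursion longer than $t$. The variable $R':=R\circ\theta_T$ has the same law as $R$. If $T\le t$, then $T\le g_1$, because $B_T=0$ and $d_1>t$. In this case $R'=R-L$.

Fix $\eps>0$ and let $h(r):=(1-\lambda r/\eps)_+$. The centred variable $h(R')-h(R)$ is at least $-1$. It is nonnegative on $\{T\le t\}$, and it equals $\lambda L/\eps$ if in addition $\lambda R\le\eps$. Therefore
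\begin{equation}\label{zero}
\BP_0\{T>t\}\ge\frac\lambda\eps\,\BE_0[L;\ T\le t,\ \lambda R\le\eps].
\end{equation}

For every integrable $Y$ we have $\BE_0[Y;\lambda R\le\eps]\to(1-e^{-\eps})\BE_0Y$ as $t\to\infty$. Indeed, suppose first that $Y$ is a bounded function of the excursions up to a fixed local time $r_0$. Then the claim holds because $\BP_0\{R\le r_0\}\to0$ and the later excursions are independent of $Y$. The general case follows by conditioning on $B$ and approximating in $L^1$.

Apply this in \eqref{zero} to $Y=(L\wedge N)\I\{T\le N\}$, and then let $N\to\infty$ and $\eps\downarrow0$. We obtain $\liminf\BP_0\{T>t\}/\lambda_t\ge\BE_0L$, which is the asserted inequality. Equality holds for $T_r$, since $\BP_0\{T_r>t\}=\BP_0\{|B_t|<r\}\sim r\lambda_t$. The last assertion follows because $L>0$ on $\{T>0\}$.
\end{proof}

\section{General initial distributions}\label{smu}

In this section $f(s):=\ell^\mu[0,s]-\ell^\nu[0,s]$, and $C$ denotes absolute constants. The first inequality below is the shift-coupling inequality \cite{Tho}, in the form used in \cite{Lig,Hue}.

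\begin{lemma}\label{lsc}
If $\theta_TB$ has law $\BP_\nu$ under $\BP_\mu$, then $\BE_\BP|f(t)|\le2\,\BE_\mu[|T|\wedge t]$ for all $t>0$. If $\mu$ and $\nu$ are orthogonal, then $\BE_\mu[T^{\mu,\nu}\wedge t]\le2\,\BE_\BP\max_{[0,t]}|f|$.
\end{lemma}

\begin{proof}
Let $h(B)$ be the sign of $f(t)$. By \eqref{camp},
\[
\BE_\BP|f(t)|=\BE_\mu\int_0^t\big(h(\theta_{-s}B)-h(\theta_{T-s}B)\big)\,ds\le2\,\BE_\mu[|T|\wedge t].
\]

For the second claim let $\tau(s):=s+T^{\mu,\nu}\circ\theta_s$. By \eqref{camp},
\[
\BE_\mu[T^{\mu,\nu}\wedge t]=\BE_\BP\,\ell^\mu\{s\in[0,t]:\tau(s)>t\}.
\]
According to \cite[Lemma 5.3]{LMT}, $f$ takes values above $f(s)$ arbitrarily soon after $\ell^\mu$-almost every $s$, and values below $f(s)$ arbitrarily soon after $\ell^\nu$-almost every $s$. Hence the closed set $F:=\{s\in[0,t]:f(s)=\min_{[s,t]}f\}$ is $\ell^\nu$-null and contains $\ell^\mu$-almost every $s\in[0,t]$ with $\tau(s)>t$. The function $f$ takes equal values at the two ends of each component of $[\min F,t]\setminus F$. So $\ell^\mu(F)=(\ell^\mu-\ell^\nu)(F)=f(t)-f(\min F)$, and the claim follows.
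\end{proof}

The two bounds are linked by a maximal inequality. Let $\chi$ be an independent exponential time with parameter $1/2$, so that $\BE_x\ell^y[0,\chi]=e^{-|x-y|}$. Define
\[
v(x):=\int e^{-|x-y|}\,(\mu-\nu)(dy),\qquad a_k:=\Big(\int_k^{k+1}(v^2+v'^2)\Big)^{1/2},\quad k\in\Z.
\]
Both $|v(x)|$ and $|v'(x)|$ are at most $\int e^{-|x-y|}(\mu+\nu)(dy)$, so $\sum_ka_k<\infty$.

\begin{lemma}\label{lmax}
We have $\BE_\BP\max_{[0,\chi]}|f|\le C\sum_ka_k$ and $\sum_ka_k\le C\,\BE_\BP|f(\chi)|$.
\end{lemma}

\begin{proof}
Since $v''=v-2(\mu-\nu)$, the It\^o--Tanaka formula gives
\[
f(s)=v(B_0)-v(B_s)+\int_0^sv'(B_u)\,dB_u+\frac12\int_0^sv(B_u)\,du.
\]
Let $V_j(s)$ be the right-hand side with $v$ and $v'$ both multiplied by $\I_{[j,j+1)}$, so that $f=\sum_jV_j$. Fix $x\in[k,k+1)$. Under $\BP_x$ the path reaches $[j,j+1]$ before $\chi$ with probability at most $e^{1-|j-k|}$. For $h\ge0$ vanishing off this interval, Kac's formula gives
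\[
\BE_x\Big(\int_0^\chi h(B_u)\,du\Big)^i\le i!\,e^{1-|j-k|}\Big(\int h\Big)^i,\qquad i\ge1.
\]
Moreover, $|v|\le Ca_j$ on $[j,j+1]$. With the Burkholder--Davis--Gundy inequality these facts yield $\BE_x\sup_{[0,\chi]}V_j^4\le Ce^{-|j-k|}a_j^4$. Hence
\begin{equation}\label{four}
\Big(\BE_x\max_{[0,\chi]}f^4\Big)^{1/4}\le Cb_k,\qquad b_k:=\sum_je^{-|j-k|/4}a_j.
\end{equation}
As $\sum_kb_k\le C\sum_ka_k$, integration over $x$ proves the first claim.

Kac's formula and integration by parts give
\begin{align*}
\BE_xf(\chi)^2&=2\int e^{-|x-y|}v(y)\,(\mu-\nu)(dy)\\
&=v(x)^2+\int e^{-|x-y|}\big(\tfrac12v(y)^2+v'(y)^2\big)\,dy\ge\frac{a_k^2}{2e}.
\end{align*}
Combine this with \eqref{four} and the interpolation inequality $\|\cdot\|_2^3\le\|\cdot\|_1\|\cdot\|_4^2$. We get $a_k^3\le Cc_kb_k^2$, where $c_k:=\int_k^{k+1}\BE_x|f(\chi)|\,dx$. By H\"older's inequality,
\[
\sum_ka_k\le C\Big(\sum_kc_k\Big)^{1/3}\Big(\sum_ka_k\Big)^{2/3}.
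\]
Since $\sum_ka_k$ is finite, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmu}]
For $y\ge0$ the mean of $y\wedge\chi$ lies between two constant multiples of $y\wedge1$. Averaging Lemma \ref{lsc} over $t=\chi$ and using Lemma \ref{lmax}, we obtain
\begin{equation}\label{both}
\sum_ka_k\le C\,\BE_\mu[|T|\wedge1],\qquad\BE_\mu[T^{\mu,\nu}\wedge1]\le C\sum_ka_k,
\end{equation}
the latter for orthogonal measures. By scaling, the asserted comparison holds for $\psi(y)=y\wedge t$ and all $t>0$. Every concave $\psi\ge0$ is an increasing limit of nonnegative linear combinations of these functions and the constant $1$, so it holds in general.

Now let $\mu\ne\nu$ be arbitrary, and let $\varphi$ be the Fourier transform of $\mu-\nu$. By Plancherel's theorem,
\[
\Big(\sum_ka_k\Big)^2\ge\sum_ka_k^2=\frac2\pi\int\frac{|\varphi(z)|^2}{1+z^2}\,dz>0.
\]
Rescaling time by $t\ge1$ replaces the last integral by $\int|\varphi(z)|^2\sqrt t\,(1+tz^2)^{-1}dz$, which is at least $t^{-1/2}$ times the original one. By \eqref{both}, $t^{-3/4}\BE_\mu[|T|\wedge t]$ is therefore bounded away from zero for $t\ge1$. If $\BE_\mu|T|^{1/4}$ were finite, this quantity would tend to zero by dominated convergence.
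\end{proof}

\section{Extension to L\'evy processes}\label{slevy}

Let $X$ be a two-sided L\'evy process satisfying the assumptions of \cite[Section 9]{LMT}. In particular, $X$ is recurrent, $0$ is regular for itself, and there is a version of local times that commutes with the shifts. Strictly $\alpha$-stable processes with $\alpha>1$ are examples. It is shown there that \eqref{camp} and the zero--one law for invariant events hold, and that $T^\nu$ is an unbiased shift embedding $\nu$ if $\nu\{0\}=0$.

\begin{theorem}\label{tlevy}
Suppose $\nu\{0\}=0$. Then every unbiased shift $T$ of $X$ embedding $\nu$ satisfies
\[
\BP_0\{T^\nu>t\}\le1800\,\BP_0\{|T|>t\}\qquad\text{for all }t>0.
\]
\end{theorem}

\begin{proof}
Provided that $\lambda_t=n(\zeta>t)$ is positive for all $t$, the derivation of \eqref{general} uses only the facts just listed, the Poisson structure of the excursions, and the fact that the zero set is Lebesgue-null. As $648e<1800$, it suffices to show that $V(t):=n(\zeta\wedge t)$ satisfies
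\begin{equation}\label{V}
V(t)\le648\,t\lambda_{2t},\qquad t>0.
\end{equation}

The $q$-resolvent of $X$ has a continuous density $u_q\le u_q(0)$, and $\Phi(q):=n(1-e^{-q\zeta})=1/u_q(0)$; see \cite[Section II.5 and Proposition V.4]{Ber}. At an independent exponential time with parameter $q$, the process has density $qu_q$. For $\eps\in(0,1)$, the sum of $N$ independent variables with this density has density $\eps qu_{\eps q}$, where $N\ge1$ is independent and geometric with mean $1/\eps$.

By a result of Rogozin and Ball \cite[Theorem 1.2]{RV}, a sum of $k$ independent variables with densities bounded by $b$ has a density bounded by $b\sqrt{2/k}$. Also $\BE N^{-1/2}\le\eps\sum_{k\le1/\eps}k^{-1/2}+\sqrt\eps\le3\sqrt\eps$. Hence $\eps u_{\eps q}(0)\le3\sqrt{2\eps}\,u_q(0)$, that is,
\[
\Phi(\eps q)\ge\sqrt{\eps/18}\;\Phi(q).
\]
Take $\eps=1/648$ and use $V(t)/2\le t\Phi(1/t)\le V(t)$. This gives
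\[
3V(t)\le V(648t)\le V(2t)+648\,t\lambda_{2t}\le2V(t)+648\,t\lambda_{2t},
\]
which proves \eqref{V}.
\end{proof}

\begin{corollary}
Let $X$ be strictly $\alpha$-stable with $1<\alpha\le2$, let $\nu\{0\}=0$, and let $\beta>0$. An unbiased shift embedding $\nu$ with $\BE_0|T|^\beta<\infty$ exists if and only if
\[
\beta<\beta_\alpha:=\frac{\alpha-1}{2\alpha}\qquad\text{and}\qquad\int|x|^{\alpha\beta}\,\nu(dx)<\infty.
\]
In that case $T^\nu$ is such a shift.
\end{corollary}

\begin{proof}
By scaling, $\sqrt{\lambda_t}$ is a constant multiple of $t^{-\beta_\alpha}$. By \eqref{root} we have $\gamma\le1$ for large $t$. Since $\phi(x)/x^2$ is decreasing, we then have $\lambda\ge\gamma^2n(\phi(A))$, and so $p(t)\ge(\lambda\,n(\phi(A)))^{1/2}$. Proposition \ref{plow} now shows that $\beta<\beta_\alpha$ is necessary. Further, $|T|$ is at least the distance from $T$ to the zero set of $X$. Given $X_T=x$, this distance is distributed as $|x|^\alpha$ times a positive variable whose law depends only on the sign of $x$. So the condition on $\nu$ is necessary too.

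For the targets $\delta_{1}$ and $\delta_{-1}$, the mass $A$ is exponential under $n(\,\cdot\mid A>0)$, and hence $n(A^2)<\infty$. Doob's inequality, applied as in Lemma \ref{lH}, gives $p(t)\le3(\lambda\,n(A^2))^{1/2}$ for these targets. We always have $p\le1$. Since $Z$ is linear in $\nu$, scaling yields
\[
p_\nu(t)\le\int p_{\delta_x}(t)\,\nu(dx)\le c\int\big(1\wedge(|x|^\alpha/t)^{\beta_\alpha}\big)\,\nu(dx),
\]
with $c$ depending only on $X$. Insert this in the first inequality of \eqref{general}, use \eqref{V}, and integrate against $t^{\beta-1}dt$. Under the two stated conditions this gives $\BE_0(T^\nu)^\beta<\infty$.
\end{proof}

\end{document}
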